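\documentclass[aps,floats]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Supersymmetric partners of Fokker-Planck generators in arbitrary dimension:\\
when Siegmund duality forces the shape-invariance of Pearson diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension $d=1$, the supersymmetric partner $\hat\cF$ of a Fokker-Planck generator $\cF$ is both the adjoint generator of the Siegmund dual and a Fokker-Planck generator with killing. Every generator has a dual, while only special ones, such as the Pearson generators, are shape-invariant. We extend this structure to generators in any dimension $d$, reversible or not, for the partial order defined by an arbitrary convex cone $\Gamma$. When the partner is a differential operator, both interpretations hold, with the dual force $\mathring F=-F-W$, the force $\tilde F=F+W$ and the killing rate $\tilde K=-\nabla\cdot\tilde F$, where the vector field $W$ replaces the derivative $D'$ of the diffusion coefficient. We then study which generators have such a partner. They involve arbitrary functions if and only if some hyperplane has at most one extreme ray of $\Gamma$ strictly on each side. For all other cones, they form a finite-dimensional space and their coefficients are polynomials. For every remaining polyhedral cone, and for every strictly convex cone except the Lorentz cone, the force must be linear and the diffusion matrix must be quadratic: the existence of a Siegmund dual forces the Pearson form and a constant killing rate. For an open dense set of cones in $d\geq3$, we list all the solutions. For every cone, we identify the generators whose shape-invariance can be iterated.
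\end{abstract}

\maketitle

\section{Introduction}

\subsection{On supersymmetry, Siegmund duality and shape-invariance for diffusion processes}

In dimension $d=1$, the Fokker-Planck generator with force $F(x)$ and diffusion coefficient $D(x)$ is the product $\cF=-\partial_x\cJ$, where $\cJ=F-D\partial_x$. Its supersymmetric partner $\hat\cF=-\cJ\partial_x$ evolves the current and the cumulative distribution. Monthus \cite{monthus} has shown that this operator connects two classical subjects, through the identities
\begin{equation}
\hat\cF=\mathring\cF^\dagger=\tilde\cF-\tilde K,
\qquad \mathring F=-F-D',\qquad \tilde F=F+D',\qquad \tilde K=-\tilde F' .
\label{oned}
\end{equation}
Here $\mathring\cF$ and $\tilde\cF$ are the generators with the same $D$ and with the forces $\mathring F$ and $\tilde F$. The first identity expresses Siegmund duality \cite{siegmund,cox,kuznetsov,spectral}, and it holds for arbitrary functions $F$ and $D$. The second one becomes the shape-invariance of supersymmetric quantum mechanics \cite{cooper} for the Pearson diffusions \cite{wong,forman}, whose force is linear and whose diffusion coefficient is quadratic, so that $\tilde K$ is constant.

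In dimension $d>1$, the partner that evolves the vector current acts on vector fields \cite{svd}, so it is no longer a scalar generator. Siegmund duality, on the other hand, requires a partial order, and the natural orders of $\R^d$ are defined by convex cones. The closest earlier work is that of Kolokoltsov and Lee \cite{KL}. They write the dual generator as a conjugate of $\cF$, as we do below, and they compute it for the positive orthant and its linear images, the simplicial cones. They find that a dual diffusion exists when each drift component $b_i$ depends only on $x_i$ and each $D_{ij}$ depends only on $(x_i,x_j)$. So arbitrary functions are still allowed, as in $d=1$. Other multidimensional versions concern monotone recursions \cite{sigman} and finite partially ordered sets \cite{lorek}. We are not aware of a classification of dual diffusions for general non-simplicial cones.

For deterministic maps, non-simplicial cones are known to be very restrictive: the Alexandrov-Zeeman theorem and its extensions show that order-preserving bijections are affine for large classes of cones \cite{zeeman,artstein}. Our results are counterparts of this rigidity for second-order generators.

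\subsection{Goals and organization of the present paper}

Throughout, $\Gamma\subset\R^d$ is a closed convex cone with non-empty interior that contains no line, and $x\preceq y$ means $y-x\in\Gamma$. An \emph{edge} is a non-zero vector on an extreme ray of $\Gamma$. Every point of $\Gamma$ is a sum of edges. We call $\Gamma$ \emph{flexible} if some hyperplane through the origin has at most one extreme ray strictly on each side, so that the base of $\Gamma$ is a pyramid or a bipyramid. Otherwise we call $\Gamma$ \emph{rigid}. All cones are flexible for $d\leq2$. For $d=3$, the flexible cones are those over triangles and quadrilaterals.

A \emph{Pearson generator} has a force of degree at most one and a diffusion matrix of degree at most two. The corresponding processes are also called polynomial diffusions \cite{filipovic}.

The paper is organized as follows.

$\bullet$ In section \ref{sec_partner}, we define the scalar partner $\hat\cF$ associated with $\Gamma$. We show that both identities of Eq.~\ref{oned} extend whenever $\hat\cF$ is a differential operator (Result A).

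$\bullet$ In section \ref{sec_rigid}, we prove that this leaves room for arbitrary functions exactly when $\Gamma$ is flexible (Result B).

$\bullet$ In section \ref{sec_pearson}, we prove that duality forces the Pearson form for all rigid polyhedral cones, for all strictly convex cones but the Lorentz cone, and for further classes of cones (Result C).

$\bullet$ In section \ref{sec_shape}, we find all the Pearson generators that have a dual and all the generators whose shape-invariance can be iterated. We also solve the problem completely for generic cones (Result D).

$\bullet$ In section \ref{sec_proba}, we pass from the generators to the processes (Result E).

Section \ref{sec_conclusion} contains our conclusions. Two technical proofs are given in the Appendices.

\section{Supersymmetric partner $\hat\cF=\cK\cF\cK^{-1}$ associated with the cone $\Gamma$}
\label{sec_partner}

In this section, we construct the partner, derive its two interpretations, and collect the properties needed later.

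\subsection{Notations}

A \emph{generator} is an operator
\begin{equation}
\cF^{[D,F]}=-\nabla\cdot(F-D\nabla),\qquad
\cF^\dagger=D:\nabla\nabla+b\cdot\nabla,\qquad b_i\equiv F_i+\sum_j\partial_jD_{ij},
\end{equation}
where the vector $F(x)$ and the symmetric matrix $D(x)$ are real and smooth on a connected open set $\Omega\subset\R^d$. The domain $\Omega$ may be arbitrarily small, and reversibility is not assumed. Positivity of $D$ is not needed before section \ref{sec_proba}, so generators form a vector space. We write $D[\theta]\equiv\sum_{ij}D_{ij}\theta_i\theta_j$, and $\partial_u\equiv u\cdot\nabla$ for the derivative along a fixed vector $u$.

Let $\chi$ be the indicator function of $\Gamma$, and let $\Gamma^*=\{\theta:\theta\cdot z\geq0\text{ for all }z\in\Gamma\}$ be the dual cone. For $\theta$ in the interior of $\Gamma^*$, we use the characteristic function of the cone \cite{faraut} and its logarithmic gradient
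\begin{equation}
\varphi(\theta)\equiv\int dz\,\chi(z)e^{-\theta\cdot z},\qquad m(\theta)\equiv-\nabla\ln\varphi(\theta).
\end{equation}
Three standard facts will be useful. Since $\varphi$ is homogeneous of degree $-d$, one has $m(\theta)\cdot\theta=d$. The Jacobian of $m$ is the opposite of a non-degenerate covariance matrix, so the values of $m$ fill an open set. By Fatou's lemma, $\varphi\to+\infty$ at the boundary of $\Gamma^*$.

\subsection{Factorization of the generator via the cumulative distribution}

The cumulative distribution $C_t(y)={\rm Prob}(X_t\preceq y)$ is obtained from the density $P_t$ through the operator
\begin{equation}
(\cK f)(y)\equiv\int dx\,\chi(y-x)f(x).
\end{equation}
This operator is injective on test functions, because it multiplies Laplace transforms by $\varphi$. The total current that leaves the region $y-\Gamma$ is $J_t(y)=-\partial_tC_t(y)=\cJ P_t(y)$, with $\cJ\equiv-\cK\cF$. The generator and its partner are then
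\begin{equation}
\cF=-\cK^{-1}\cJ,\qquad \hat\cF\equiv-\cJ\cK^{-1}=\cK\cF\cK^{-1}.
\end{equation}
For $\Gamma=\R_+$ one has $\cK^{-1}=\partial_x$, and this is the factorization of \cite{monthus}. For $d>1$, the partner is usually non-local.

We call $\cF$ \emph{admissible} if there is a differential operator $\hat\cF$, with smooth coefficients, such that $\hat\cF\cK f=\cK\cF f$ on $\Omega$ for all $f\in C_c^\infty(\Omega)$. In terms of kernels, this is the identity between distributions on $\Omega\times\Omega$
\begin{equation}
\hat\cF_y\,\chi(y-x)=\cF^\dagger_x\,\chi(y-x).
\label{kernel}
\end{equation}
When $\hat\cF$ is the adjoint of a generator, Eq.~\ref{kernel} is Siegmund duality at the level of generators.

\subsection{The two interpretations $\hat\cF=\mathring\cF^\dagger=\tilde\cF-\tilde K$}

\noindent{\bf Result A.} \emph{If $\cF^{[D,F]}$ is admissible, there is a vector field $W(x)$ such that
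\begin{equation}
\partial_{m(\theta)}D(x)[\theta]=W(x)\cdot\theta\qquad\text{for all $\theta$ in the interior of $\Gamma^*$},
\label{defW}
\end{equation}
and the partner is
\begin{equation}
\hat\cF=\big(\cF^{[D,-F-W]}\big)^\dagger=\cF^{[D,F+W]}-\tilde K,\qquad \tilde K=-\nabla\cdot(F+W).
\label{two}
\end{equation}
In particular, a generator is admissible if and only if it has a Siegmund dual generator.}

\medskip

On the open set where $y-x$ is interior to $\Gamma$, Eq.~\ref{kernel} gives $\hat\cF1=0$. Next fix $x$ and put $y=x+\epsilon z$. Derivatives of $\chi$ of order $k$ scale as $\epsilon^{-k}$. So the most singular term as $\epsilon\to0$ is a constant-coefficient operator that annihilates $\chi$, and the Laplace transform shows that such an operator is zero. Hence $\hat\cF$ has no term of order higher than two, and its second-order coefficient is $D$. This means that $\hat\cF=D:\nabla\nabla+\mathring b\cdot\nabla$ is the adjoint of some generator $\cF^{[D,\mathring F]}$, and Eq.~\ref{kernel} becomes
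\begin{equation}
\big[D(x+z)-D(x)\big]:\nabla\nabla\chi(z)+\big[\mathring b(x+z)+b(x)\big]\cdot\nabla\chi(z)=0 .
\label{master}
\end{equation}
The next order in $\epsilon$ gives, on the whole space $z\in\R^d$,
\begin{equation}
\Big[\sum_kz_k\partial_kD(x)\Big]:\nabla\nabla\chi(z)+\big[\mathring b(x)+b(x)\big]\cdot\nabla\chi(z)=0 .
\label{level1}
\end{equation}
The Laplace transform of $z_k\partial_i\partial_j\chi$ is $(m_k\theta_i\theta_j-\delta_{ik}\theta_j-\delta_{jk}\theta_i)\varphi$. So Eq.~\ref{level1} is equivalent to Eq.~\ref{defW} with $W=-F-\mathring F$. This proves the first equality of Eq.~\ref{two}. The second one follows from
\[
-(F+W)\cdot\nabla f=-\nabla\cdot[(F+W)f]+f\,\nabla\cdot(F+W).
\]

For $d=1$, one has $m=1/\theta$ and thus $W=D'$, which gives back Eq.~\ref{oned}.

\subsection{Operations that preserve admissibility}
\label{subsec_operations}

(i) \emph{Derivatives and Taylor components.} Eq.~\ref{master} is linear in $(D,b,\mathring b)$ and can be differentiated with respect to $x$. One can also replace $(x,z)$ by $(x_0+\epsilon x,\epsilon z)$ and expand in $\epsilon$. This shows that the homogeneous Taylor components of $(D,b,\mathring b)$ at $x_0$, of degrees $(k,k-1,k-1)$, solve Eq.~\ref{master} on all of $\R^d$. We will denote by $T(x)$ the cubic component of $D$ at an arbitrary point $x_0$.

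(ii) \emph{Causal fields.} We call a vector field $v$ \emph{causal} if $\cF^{[0,v]}$ is admissible. Since $W=0$ in this case, the condition reads
\begin{equation}
\big[v(x+z)-v(x)\big]\cdot\nabla\chi(z)=0 .
\label{causal}
\end{equation}
An affine field $\lambda+Ax$ is causal if and only if $e^{tA}\Gamma=\Gamma$ for all real $t$. In particular, the constant fields and the Euler field $v(x)=x$ are causal for every cone.

(iii) \emph{Products.} If $v$ and $v'$ are causal, their two intertwining relations can be composed. So $\cF^{[0,v]}\cF^{[0,v']}$ is an admissible generator, with diffusion matrix
\begin{equation}
D[\theta]=(v\cdot\theta)(v'\cdot\theta).
\label{product}
\end{equation}

\subsection{Two constraints imposed by the boundary of the cone}

The diffusion matrix of any admissible generator satisfies, for all $x$,
\begin{eqnarray}
\partial_uD(x)[n]&=&0\qquad\text{if } u\in\Gamma,\ n\in\Gamma^*,\ n\cdot u=0,
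\label{first}\\
\partial_u^3D(x)[\nu]&=&0\qquad\text{if $u$ is an edge},\ \nu\in\R^d,\ \nu\cdot u=0 .
\label{third}
\end{eqnarray}

To prove Eq.~\ref{first}, fix $x$ and consider the quadratic vector field $q(\theta)\equiv\nabla_xD(x)[\theta]$ in $\theta$-space. Eq.~\ref{defW} reads $q\cdot\nabla\ln\varphi=-W\cdot\theta$. Along a trajectory of $\pm q$ that starts inside $\Gamma^*$, the function $\ln\varphi$ thus cannot diverge in finite time while $\theta$ stays bounded. So the trajectory cannot reach the boundary of $\Gamma^*$. By continuity in the initial point, the trajectory $\theta(t)$ with $\theta(0)=n$ stays in $\Gamma^*$ for small $|t|$. The non-negative function $u\cdot\theta(t)$ vanishes at $t=0$, so its derivative $u\cdot q(n)$ vanishes too.

Eq.~\ref{third} holds for all vectors $\nu$ orthogonal to the edge, and not only for the normals of the cone. It is proved in Appendix \ref{app_edge}, without any smoothness assumption on $\Gamma$.

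\subsection{Discussion}

For $d=1$, Eqs.~\ref{defW}, \ref{first} and \ref{third} impose nothing. For $d>1$, they are linear partial differential equations for $D(x)$ with constant coefficients, which we analyze in the next two sections.

\section{Arbitrary functions for flexible cones and polynomials for rigid cones}
\label{sec_rigid}

In this section, we prove the following dichotomy, which covers all cones.

\medskip
\noindent{\bf Result B.} \emph{If $\Gamma$ is flexible, the admissible generators include a family depending on an arbitrary smooth function. If $\Gamma$ is rigid, they form a finite-dimensional space, and their coefficients are polynomials.}

\medskip

Given a hyperplane $H=\{\xi\cdot z=0\}$, we put $\Gamma_0\equiv\Gamma\cap H$. We normalize the edges outside $H$ by $\xi\cdot u=\pm1$, and the Lebesgue measure $dh$ of $H$ by $dz=dh\,dt$ for $z=h+tu$.

\subsection{Construction for flexible cones}

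Let $H$ have at most one extreme ray on each side, and let $\cK_0$ be the convolution with the measure $dh$ restricted to $\Gamma_0$. It commutes with the multiplication by any smooth function $g=g(\xi\cdot x)$.

If a single normalized edge $u_1$ lies outside $H$, then $\Gamma=\Gamma_0+\R_+u_1$ and $\cK\partial_{u_1}=\cK_0$. So the generator $\partial_{u_1}g\,\partial_{u_1}$ has the partner $g\,\partial_{u_1}^2$.

If $u_1$ and $u_2$ lie on opposite sides, then $u_1+u_2\in\Gamma_0$. The cone is thus the union of $\Gamma_0+\R_+u_1$ and $\Gamma_0+\R_+u_2$, which gives $\cK\partial_{u_1}\partial_{u_2}=\cK_0\partial_{u_1+u_2}$. This operator commutes with $g$. So the generator $\partial_{u_1}\partial_{u_2}g$ has the partner $g\,\partial_{u_1}\partial_{u_2}$.

For bounded $g$, these examples become uniformly elliptic after adding a large multiple of the Laplacian, which commutes with $\cK$.

\subsection{Absence of plane-wave solutions $D=e^{\xi\cdot x}p$ for rigid cones}
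\label{subsec_wave}

Let $\Gamma$ be rigid. Let $\xi\neq0$ be a complex vector and $p$ a complex symmetric matrix such that

(1) $u\cdot\theta$ divides $p[\theta]$ for every edge $u$ with $\xi\cdot u\neq0$;

(2) $(\xi\cdot m(\theta))\,p[\theta]$ is linear in $\theta$.

\noindent These are Eqs.~\ref{third} and \ref{defW} for $D=e^{\xi\cdot x}p$. We claim that $p=0$.

Suppose that $p\neq0$. By (1), at most two extreme rays lie outside the real subspace $H=\{z\in\R^d:\xi\cdot z=0\}$. In a rigid cone, the extreme rays still span $\R^d$ when any one of them is removed. So exactly two rays lie outside $H$, and $H$ is a hyperplane spanned by edges. We may then take $\xi$ real. By rigidity, the two rays are on the same side, say $\xi\cdot u_1=\xi\cdot u_2=1$. With $\ell_i\equiv u_i\cdot\theta$, the form $p[\theta]$ is proportional to $\ell_1\ell_2$.

The slice $\xi\cdot z=t$ of $\Gamma$ is $tu_1+\Gamma_0+[0,t](u_2-u_1)$. Adding this segment extends by $t$ every chord of $\Gamma_0$ of direction $u_2-u_1$ that has a finite upper end. Therefore
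\begin{equation}
\varphi(\theta)=\int_0^\infty dt\,e^{-t\ell_1}\Big[\varphi_0+\varphi_1\int_0^tdr\,e^{-r(\ell_2-\ell_1)}\Big]
=\frac{\varphi_0}{\ell_1}+\frac{\varphi_1}{\ell_1\ell_2}.
\end{equation}
Here $\varphi_0=\int_{\Gamma_0}dh\,e^{-\theta\cdot h}>0$, and $\varphi_1\geq0$ is the integral of $e^{-\theta\cdot h}$ over the upper ends of the chords. Both depend only on the restriction of $\theta$ to $H$. Hence, for $s\geq0$,
\begin{equation}
\varphi(\theta+s\xi)=\varphi_0\,\frac{s+\ell_3}{(s+\ell_1)(s+\ell_2)},\qquad \ell_3\equiv\ell_2+\frac{\varphi_1}{\varphi_0}.
\end{equation}
Condition (2) says that $(s+\ell_1)(s+\ell_2)\,\frac{d}{ds}\ln\varphi(\theta+s\xi)$ is a polynomial in $s$. This requires $\ell_3\in\{\ell_1,\ell_2\}$, so that $\varphi(\theta)=\varphi_0/\ell_i$ for $i=1$ or $i=2$. But $\varphi_0/\ell_i$ is the integral of $e^{-\theta\cdot z}$ over the closed subcone $\Gamma_0+\R_+u_i$, which misses the other edge. It is thus strictly smaller than $\varphi(\theta)$, and this contradiction proves the claim.

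\subsection{Polynomial form of the coefficients}

We now use a classical argument for overdetermined systems \cite{smith}. The field $W$ can be eliminated from Eq.~\ref{defW} by writing
\[
\sum_ac_a\,\partial_{m(\theta_a)}D[\theta_a]=0\qquad\text{whenever}\qquad\sum_ac_a\theta_a=0 .
\]
Together with Eq.~\ref{third}, this is a system for the $M=d(d+1)/2$ entries of $D$, with constant coefficients. By the previous subsection, its symbol has rank $M$ at every complex $\xi\neq0$. So the $M\times M$ minors $\mu(\xi)$ of the symbol have no common zero except $\xi=0$. By Hilbert's Nullstellensatz, the ideal that they generate contains all the monomials of some degree $N$. By Cramer's rule, each operator $\mu(\nabla)$ annihilates every entry of $D$. Hence $D$ is a polynomial of degree less than $N$, where $N$ depends only on $\Gamma$.

By Eq.~\ref{product} with $v'$ constant, every causal field is then a polynomial of degree less than $N$. For any admissible generator, the derivatives of order $N$ of $F$ are causal, since those of $D$ vanish. So $F$ is a polynomial of degree less than $2N$. This completes the proof of Result B.

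\subsection{Discussion}

The half-line of \cite{monthus} and the simplicial cones of \cite{KL} are all flexible. Result B shows that the freedom found in those works is confined to pyramids and bipyramids. We next look for the actual degrees of the polynomials.

\section{Cones for which Siegmund duality forces the Pearson form}
\label{sec_pearson}

In this section, we assume $d\geq3$ and we prove our main result.

\medskip
\noindent{\bf Result C.} \emph{Assume one of the following.}

(a) \emph{$\Gamma$ is polyhedral and rigid.}

(b) \emph{No non-zero homogeneous polynomial of degree five vanishes on all the edges.}

(c) \emph{Some relatively open subset $U$ of $\partial\Gamma$ consists of edges, and no non-zero quadratic form vanishes on $U$. This includes every strictly convex cone whose base is not an ellipsoid.}

\noindent\emph{Then every admissible generator is a Pearson generator. Its partner is a Pearson generator with the same diffusion matrix and a constant killing rate.}

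\medskip

It is enough to prove that the cubic component $T$ of $D$ always vanishes, so that $D$ is quadratic. Indeed, the quadratic component $v$ of $F$ at any point is then causal. By Eq.~\ref{product}, the cubic matrix $(v\cdot\theta)(x\cdot\theta)$ belongs to an admissible generator, so it vanishes too, and $F$ is affine. Finally $W$ is affine by Eq.~\ref{defW}, and $\tilde K$ is constant by Eq.~\ref{two}.

\subsection{Case (a) of polyhedral cones}

For an edge $u$ of a polyhedral cone, the vectors $n$ of Eq.~\ref{first} fill a facet of $\Gamma^*$, which has non-empty interior in $u^\perp$. So for every admissible generator
\begin{equation}
u\cdot\theta\ \text{ divides }\ \partial_uD(x)[\theta].
\label{divides}
\end{equation}
For two edges on different rays, this gives
\begin{equation}
\partial_{u_1}\partial_{u_2}T(x)[\theta]=(\xi\cdot x)(u_1\cdot\theta)(u_2\cdot\theta)
\end{equation}
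for some vector $\xi$. This matrix again belongs to an admissible generator. Eq.~\ref{divides} shows that $\xi\cdot u=0$ for the edges $u$ on all the other rays, and Eq.~\ref{defW} gives condition (2) of subsection \ref{subsec_wave} for $p[\theta]=(u_1\cdot\theta)(u_2\cdot\theta)$. Since $p\neq0$, that subsection yields $\xi=0$.

By rigidity, $u_1$ is a linear combination of edges on other rays, so $\partial_{u_1}^2T=0$ as well. All the second derivatives of $T$ vanish, and thus $T=0$.

\subsection{Cases (b) and (c)}

These two cases rest on the following properties.

(P1) $T(x)[\nu]=0$ whenever $\nu\cdot x=0$.

(P2) If a homogeneous quadratic field $v(x)$ is parallel to $x$ on the edges, it is parallel to $x$ everywhere.

\noindent To see where they come from, note that Eq.~\ref{third} means $T(u)[\nu]=0$ for every edge $u$ and every $\nu\perp u$. So for any vectors $\nu$ and $k$, the polynomial of degree five
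\begin{equation}
T(x)\big[(k\cdot x)\nu-(\nu\cdot x)k\big]
\label{quintic}
\end{equation}
vanishes on the edges. In case (b), it vanishes identically, which gives (P1). The same argument, applied to the cubic polynomials $x_iv_j-x_jv_i$, gives (P2). In case (c), the two properties are proved in Appendix \ref{app_curved}.

By (P1), the irreducible polynomial $x\cdot\theta$ divides $T(x)[\theta]$, so that
\begin{equation}
T(x)[\theta]=(x\cdot\theta)\,(v(x)\cdot\theta)
\end{equation}
with $v$ homogeneous and quadratic. Eq.~\ref{first} becomes $(x\cdot n)\,(n\cdot\partial_uv(x))=0$ for all $x$, that is
\begin{equation}
n\cdot\partial_uv(x)=0\qquad\text{if } u\in\Gamma,\ n\in\Gamma^*,\ n\cdot u=0 .
\label{vfirst}
\end{equation}
Now $v(x+u)-v(x)=(\partial_uv)(x+u/2)$, and $\nabla\chi$ is the inner normal times the surface measure of $\partial\Gamma$. So Eq.~\ref{vfirst} implies that $v$ is causal.

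By Eq.~\ref{product}, we may then apply Eq.~\ref{third} to the matrix $(v\cdot\theta)^2$. At the point $x=u$, it gives $(v(u)\cdot\nu)^2=0$ for all $\nu\perp u$. So $v$ is parallel to $x$ on the edges, and (P2) yields $v(x)=(\xi\cdot x)\,x$ for some vector $\xi$. Eq.~\ref{vfirst} now requires $\xi\cdot u=0$ for all $u\in\partial\Gamma$. Hence $\xi=0$ and $T=0$.

\subsection{The Lorentz cone as the only strictly convex exception}

A cone is strictly convex when all its non-zero boundary vectors are edges. Condition (c) then holds with $U=\partial\Gamma\setminus\{0\}$, unless a non-zero quadratic form $Q$ vanishes on $\partial\Gamma$. In that case, choose an interior point of a compact base where $Q\neq0$, say $Q<0$. On every line of the base through this point, $Q$ has one root on each side, so its leading coefficient is positive. The base is thus the ellipsoid $Q\leq0$, and $\Gamma$ is a Lorentz cone. This completes the proof of Result C.

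The Lorentz cone really is an exception. If $\langle\cdot,\cdot\rangle$ is its Minkowski product, the special conformal field $v(x)=2\langle k,x\rangle x-\langle x,x\rangle k$ satisfies
\[
\langle v(x+z)-v(x),z\rangle=\langle k,2x+z\rangle\langle z,z\rangle ,
\]
so it is causal. Then $\nabla^2+(\cF^{[0,v]})^2$ is elliptic and admissible, with a diffusion matrix of degree four.

Result B also identifies all the solutions in this case. They form a finite-dimensional representation of the conformal algebra $so(d,2)$, which acts by commutators. The first-order generators of the conformal fields and their products by pairs span an invariant subspace. By Weyl's theorem, this subspace has an invariant complement. If the complement were non-zero, repeated commutators with translations would produce in it a non-zero generator with constant coefficients. But such generators lie in the first subspace. So the first subspace contains all the admissible generators. This description is of the type known for the higher symmetries of the Laplacian and of its powers \cite{eastwood,gover}.

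\subsection{Discussion}

Results B and C decide when duality forces the Pearson form in two complete classes of cones. For a polyhedral cone, this happens if and only if the cone is rigid. For a strictly convex cone in $d\geq3$, it happens if and only if the cone is not a Lorentz cone. In these cases, the first identity of Eq.~\ref{two} can hold only if the second one is a shape-invariance relation.

\section{Admissible Pearson generators and iteration of the shape-invariance}
\label{sec_shape}

In this section, we describe the solutions themselves.

\medskip
\noindent{\bf Result D.}

(1) \emph{For any cone, a Pearson generator is admissible if and only if Eq.~\ref{defW} holds for some $W$ and the affine field $2F+W$ is causal.}

(2) \emph{For any cone, suppose that $\cF^{[D,F]}$ and $\cF^{[D,F+W]}$ are both admissible with constant killing rates. Then they are Pearson generators, and $F$ and $W$ are causal. Conversely, if a Pearson generator satisfies Eq.~\ref{defW} with $F$ and $W$ causal, then for all $k\geq1$
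\begin{equation}
\hat\cF^{[D,F+(k-1)W]}=\cF^{[D,F+kW]}-K_k,\qquad K_k=-\nabla\cdot(F+kW)=\text{constant}.
\label{hierarchy}
\end{equation}}

(3) \emph{The generators with
\begin{equation}
D(x)[\theta]=a\,(x\cdot\theta)^2+(\beta\cdot\theta)(x\cdot\theta)+c[\theta],\qquad F(x)=\lambda-\gamma x,
\label{universal}
\end{equation}
where $a,\gamma$ are numbers, $\beta,\lambda$ are vectors and $c$ is a symmetric matrix, satisfy Eq.~\ref{hierarchy} for every cone. For $d\geq3$, they are the only admissible generators for an open dense set of cones. For $d=3$, this set contains all the cones over polygons with at least five vertices.}

\medskip

Here the distance between two cones is the Hausdorff distance between their intersections with the unit ball.

\subsection{Criterion for Pearson generators}

Eq.~\ref{defW} is necessary by Result A. Suppose that it holds, and put $\mathring F=-F-W$. Then Eq.~\ref{level1} holds. Since it is affine in $x$, we may replace $x$ in it by the midpoint $\bar x=x+z/2$. For a Pearson generator,
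\begin{eqnarray}
D(x+z)-D(x)&=&\sum_kz_k\partial_kD(\bar x),\nonumber\\
\mathring b(x+z)+b(x)&=&(\mathring b+b)(\bar x)+\frac12\sum_kz_k\partial_k(\mathring b-b).
\end{eqnarray}
So Eq.~\ref{master} reduces to Eq.~\ref{causal} for the field $b-\mathring b=2F+W$. This proves (1).

\subsection{Two constant killing rates imply the whole hierarchy}

We first record a vanishing property. Let $G(x,\theta)$ be a polynomial that is homogeneous of degree $j+1$ in $x$ and of degree $j$ in $\theta$. Then
\begin{equation}
\partial_{m(\theta)}G(x,\theta)=0\ \text{ for all $x$ and all $\theta$ inside $\Gamma^*$}\qquad\Longrightarrow\qquad G=0 .
\label{vanishing}
\end{equation}
Indeed, $G(m(\theta'),\theta)=G(m(\theta')-m(\theta),\theta)=O(|\theta-\theta'|^{j+1})$. The left side is a polynomial of degree $j$ in $\theta$, so it vanishes. Since the points $m(\theta')$ fill an open set, $G=0$.

Now let $v$ be a homogeneous quadratic causal field with zero divergence. Each derivative $\partial_iv(z)=Az$ is a linear causal field with ${\rm tr}A=0$. The Laplace transform of $(Az)\cdot\nabla\chi=0$ reads $\theta\cdot Am(\theta)={\rm tr}A=0$. So the quadratic form $x\mapsto\theta\cdot v(x)$ has $m(\theta)$ in its kernel, and Eq.~\ref{vanishing} with $j=1$ gives $v=0$.

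Under the hypothesis of (2), the difference of the two generators shows that $W$ is causal. The two constant killing rates show that $\nabla\cdot F$ and $\nabla\cdot W$ are constant. So the quadratic components of $W$ vanish at every point, and $W$ is affine. Eq.~\ref{defW} then gives $\partial_{m(\theta)}T[\theta]=0$, so $T=0$ by Eq.~\ref{vanishing} with $j=2$. The quadratic components of $F$ are now causal with zero divergence, so $F$ is affine.

By (1), the field $2F+W$ is causal, and hence so is $F$. The converse statement follows by applying (1) to each force $F+kW$. This proves (2).

\subsection{Explicit solution for generic cones}

For the family of Eq.~\ref{universal}, the relation $m\cdot\theta=d$ gives Eq.~\ref{defW} with $W=d\,(2ax+\beta)$. Both $F$ and $W$ are causal for every cone. So Eq.~\ref{hierarchy} holds, and one step reads
\begin{equation}
\tilde\lambda=\lambda+d\beta,\qquad\tilde\gamma=\gamma-2ad,\qquad\tilde K=d\,\tilde\gamma .
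\label{step}
\end{equation}

Let us call a cone \emph{minimal} if the only homogeneous quadratic fields $q(\theta)$ for which $m\cdot q$ is linear are the fields $q=(\beta\cdot\theta)\theta$. For a minimal cone in $d\geq3$, Eq.~\ref{defW} gives $\nabla_xD[\theta]=(\beta(x)\cdot\theta)\,\theta$. The right side must be a gradient, so $\nabla_x(\beta(x)\cdot\theta)$ is parallel to $\theta$ for all $\theta$. The Jacobian of $\beta(x)$ is thus a multiple of the identity, and the equality of mixed derivatives makes this multiple constant. Hence $D$ has the form of Eq.~\ref{universal}.

Subtracting the admissible generator $\cF^{[D,0]}$ shows that $F$ is causal. Applying the previous argument to Eq.~\ref{product}, with $v=F$ and $v'$ constant, shows that $\nabla_x(F\cdot\theta)$ is parallel to $\theta$. So $F=\lambda-\gamma x$. It remains to show that minimal cones are abundant.

$\bullet$ \emph{They form an open set.} Minimality means that the linear equations $m(\theta)\cdot q(\theta)=W\cdot\theta$ for the pair $(q,W)$ have the largest possible rank. This rank is reached with finitely many points $\theta$, at which $m(\theta)$ depends continuously on $\Gamma$.

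$\bullet$ \emph{They form a dense set.} Consider a polyhedral cone such that no non-zero cubic form vanishes on all its edges. If $m\cdot q$ is linear, then $D(x)[\theta]=x\cdot q(\theta)$ gives an admissible generator by (1). By Eq.~\ref{divides}, the cubic form $D(x)[(k\cdot x)\nu-(\nu\cdot x)k]$ vanishes on the edges, and hence everywhere. So $x\cdot\theta$ divides $x\cdot q(\theta)$, and the cone is minimal. Such cones are dense for $d\geq3$. Indeed, any base can be approximated by a polytope with at least $\binom{d+2}{3}$ vertices, and these can be moved slightly into general position.

$\bullet$ \emph{They include the cones over polygons with at least five vertices.} By Eq.~\ref{divides}, the field $q$ is tangent to each plane $u^\perp$. It is thus parallel to $\theta$ on the line where two such planes meet. Each plane contains at least four distinct lines of this kind, so the cubic $\theta\times q(\theta)$ vanishes on it. Since there are at least five planes, $\theta\times q=0$ identically.

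This proves (3).

\subsection{Discussion}

For $d=1$, Eq.~\ref{step} is the transformation of the Pearson parameters found in \cite{monthus}. The link between killing rates and eigenvalues extends as well. The adjoint generators of Eq.~\ref{universal} are of Krall-Sheffer type \cite{krall}: they multiply the leading part of any polynomial of degree $n$ by a number $-E_n$ that depends only on $n$. A direct computation gives
\begin{equation}
E_n=n\big[\gamma-a(n+d)\big],\qquad K_1+\dots+K_k=E_{kd}.
\end{equation}
So each supersymmetric step shifts the spectrum on polynomials by $d$ levels, in agreement with the degree of homogeneity of $\cK^{-1}$.

\section{Siegmund duality between the two processes}
\label{sec_proba}

In this section, we show that the identities between generators have the expected probabilistic meaning.

\subsection{From the processes to the generators and back}

Consider the duality relation
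\begin{equation}
{\rm Prob}_x(X_t\preceq y)={\rm Prob}_y(x\preceq Y_t,\ t<\tau)\qquad\text{for }x,y\in\Omega,\ t>0,
\label{siegmund}
\end{equation}
between two diffusions with smooth generators on $\Omega$, where $\tau$ is the lifetime of $Y$. Integrating it against test functions of $x$ and $y$ and differentiating at $t=0$ gives Eq.~\ref{kernel}. The boundary plays no role here, because the probability of leaving a fixed neighborhood before time $t$ is $o(t)$. So the restrictions found above apply to every pair of dual diffusions. In the other direction, we have the following statement.

\medskip
\noindent{\bf Result E.} \emph{Suppose that $\Omega+\Gamma\subset\Omega$. Let $\cF^{[D,F]}$ be an admissible Pearson generator with $D$ positive definite on $\Omega$, whose process $X$ never reaches $\partial\Omega$. Then Eq.~\ref{siegmund} holds for the process $Y$ with generator $\cF^{[D,-F-W]}$, killed at its exit time $\tau$ from $\Omega$.}

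\medskip

For $t>0$, both sides of Eq.~\ref{siegmund} are continuous in $(t,x,y)$. This follows from interior parabolic regularity, since the laws have densities and $\partial\Gamma$ has zero volume. It is thus enough to compare their integrals $L(t,x)$ and $R(t,x)$ against a test function of $y$. The left one is a bounded solution of $\partial_tL=\cF^\dagger L$.

For $f\in C_c^\infty(\Omega)$, the bounded smooth function $\cK f$ is supported in ${\rm supp}f+\Gamma\subset\Omega$, so it vanishes on $\partial\Omega$. The process $Y$ cannot reach infinity in finite time, because its drift and $\sqrt D$ grow at most linearly. It\^o's formula and the identity $\hat\cF\cK f=\cK\cF f$ then give
\begin{equation}
{\mathbb E}_y\big[\cK f(Y_t);t<\tau\big]=\cK f(y)+\int_0^tds\,{\mathbb E}_y\big[\cK\cF f(Y_s);s<\tau\big].
\end{equation}
This says that $R$ is a weak solution of the same equation as $L$, with the same initial value. The difference $\Delta=L-R$, extended by zero to $t<0$, is thus a bounded solution on $\R\times\Omega$, and it is smooth by parabolic regularity. Since $X$ stays in $\Omega$, the process $\Delta(t-s,X_s)$ is a bounded martingale. It vanishes at $s=t$, so $\Delta(t,x)=0$.

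\subsection{Two examples}

(i) On $\Omega=\R^d$, take $D[\theta]=|\theta|^2+(x\cdot\theta)^2$ and $F=-\gamma x$ with $\gamma>d$. This process is reversible, with the Student equilibrium $P_{eq}\propto(1+|x|^2)^{-\gamma/2}$. The process with the same $D$ and the force $(\gamma-2d)x$ is its Siegmund dual for all cones at once.

(ii) Let $\Gamma$ be the cone of positive semi-definite real $r\times r$ matrices, with the scalar product ${\rm tr}(xy)$, and let $\Omega$ be its interior. Here $\varphi\propto(\det\theta)^{-(r+1)/2}$ \cite{faraut}, so that $m=\frac{r+1}{2}\theta^{-1}$. The Wishart process of dimension $\delta$ has $D(x)[\theta]=2\,{\rm tr}(\theta x\theta)$ and $b=\delta{\bf 1}$, and it stays in $\Omega$ for $\delta\geq r+1$ \cite{bru}. One finds $W=b-F=(r+1){\bf 1}$, so the generator is admissible, with
\begin{equation}
\mathring b=(r+1-\delta){\bf 1}.
\end{equation}
For $\delta\geq r+1$, the dual for the matrix order is thus the Wishart process of dimension $r+1-\delta$, killed when it becomes singular. For $r=1$, this is the classical duality between squared Bessel processes of dimensions $\delta$ and $2-\delta$.

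\section{Conclusions}
\label{sec_conclusion}

We have extended the two interpretations of the supersymmetric partner given in \cite{monthus} to any dimension and to any cone order, with the field $W$ of Eq.~\ref{defW} in the place of $D'$. The relation between duality and shape-invariance then depends on the geometry of the cone.

$\bullet$ For pyramids and bipyramids, which include all the cones of dimensions one and two, dual pairs contain arbitrary functions.

$\bullet$ For all other cones, dual pairs have polynomial coefficients and depend on finitely many parameters.

$\bullet$ For the cones of Result C, only Pearson generators have a dual, and their killing rate is constant. For generic cones in $d\geq3$, the complete list is Eq.~\ref{universal}, and duality implies the whole hierarchy of Eq.~\ref{hierarchy}.

Two questions remain open. For a general rigid cone outside the classes of Result C, our bound on the degree is not explicit, and the Lorentz cone shows that degree four can occur. We have also not treated the lattice analog, which would extend the Birth-Death results of \cite{monthus}.

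\appendix

\section{Proof of the constraint $\partial_u^3D[\nu]=0$ along the edges of an arbitrary cone}
\label{app_edge}

In this Appendix, we prove Eq.~\ref{third}, which is empty for $d=1$. Let $(T,B,\mathring B)$ be the Taylor components of $(D,b,\mathring b)$ of degrees $(3,2,2)$ at a point $x_0$. Since $\partial_u^3D(x_0)=6T(u)$, we must show that $T(u)[\nu]=0$ for every edge $u$ and every $\nu\perp u$.

\subsection{Reduction to farthest points}

Fix $e$ in the interior of $\Gamma^*$, and consider the compact base $\Sigma=\Gamma\cap\{e\cdot z=1\}$. Call $u\in\Sigma$ a farthest point if it maximizes on $\Sigma$ the distance to some point $p$ of this hyperplane. Sending $p$ to infinity shows that every linear function reaches its maximum on $\Sigma$ at a limit of farthest points. So $\Sigma$ is the convex hull of the closure of the set of farthest points, and this closure contains all the extreme points. By continuity of $T$, it is enough to treat a farthest point $u$.

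The inequality $|z-p|\leq|u-p|$ can be written as $|z-u|^2\leq2(p-u)\cdot(z-u)$. On the hyperplane $e\cdot z=1$, the right side coincides with a linear form $n\cdot z$. Hence
\begin{equation}
n\in\Gamma^*,\qquad n\cdot u=0,\qquad |w|^2\leq n\cdot w\quad\text{for all }w\in\Sigma_0\equiv\Sigma-u .
\label{round}
\end{equation}

\subsection{An identity that isolates $T(u)$}

Write Eq.~\ref{master} for $(T,B,\mathring B)$ at $x=(t-1)u$, with $w=z-u$:
\begin{equation}
\big[T(tu+w)-(t-1)^3T(u)\big]:\nabla\nabla\chi+\big[\mathring B(tu+w)+(t-1)^2B(u)\big]\cdot\nabla\chi=0 .
\end{equation}
Adding twice the value at $t=0$ to the derivative at $t=0$ eliminates $B(u)$ and gives
\begin{equation}
T(u):\nabla\nabla\chi={\cal R}(w):\nabla\nabla\chi+{\cal S}(w)\cdot\nabla\chi,\qquad
{\cal R}\equiv2T+\partial_uT,\qquad {\cal S}\equiv2\mathring B+\partial_u\mathring B .
\label{isolate}
\end{equation}
Eq.~\ref{first} gives $\partial_uT(w)[n]=0$ for all $w$. The polynomials in Eq.~\ref{isolate} therefore satisfy
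\begin{equation}
T(u)[n]=0,\qquad {\cal R}(w)[n]=O(|w|^3),\qquad {\cal R}(w)=O(|w|^2),\qquad {\cal S}(w)=O(|w|).
\label{orders}
\end{equation}

\subsection{Localization near the edge}

Use the coordinates $z=su+w$ with $e\cdot w=0$, which agree with the previous notation at $s=1$. The gradient splits as $\nabla=e\,\partial_s+\nabla'$, where $\nabla'$ acts on $w$ and $u\cdot\nabla'=0$. For $s>0$, the function $\chi$ is the indicator of $w\in s\Sigma_0$. This is a smooth family of compactly supported distributions in $w$. So we can restrict Eq.~\ref{isolate} to $s=1$ and integrate it against $e^{-\zeta\cdot w}$, where
\begin{equation}
\zeta=\frac n\epsilon+\frac{i\nu}{\sqrt\epsilon},\qquad \nu\cdot u=0,\qquad |\nu|\leq2^{-d},\qquad \epsilon\to0^+ .
\end{equation}
The integrals that appear involve monomials $w^\alpha$ and $j\leq2$ derivatives in $s$:
\begin{equation}
I_{\alpha,j}(\zeta)\equiv\int dw\,w^\alpha e^{-\zeta\cdot w}\,\partial_s^j\chi\Big|_{s=1}
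=\partial_s^j\Big[s^{d-1+|\alpha|}\int_{\Sigma_0}dw\,w^\alpha e^{-s\zeta\cdot w}\Big]_{s=1}.
\end{equation}
Put $\rho\equiv n\cdot w/\epsilon$ and $\Phi\equiv\int_{\Sigma_0}dw\,e^{-\rho}$. By Eq.~\ref{round}, one has $|w|\leq\sqrt{\epsilon\rho}$ and $|\zeta\cdot w|\leq\rho+|\nu|\sqrt\rho$ on $\Sigma_0$. The inclusion $\Sigma_0/2\subset\Sigma_0$ gives $\int_{\Sigma_0}dw\,e^{-\rho/2}\leq2^{d-1}\Phi$. Any power of $\rho$ is bounded by a constant times $e^{\rho/2}$, and in particular $\sqrt\rho\leq e^{\rho/2}$. Hence
\begin{equation}
I_{\alpha,j}(\zeta)=O(\epsilon^{|\alpha|/2})\,\Phi,\qquad
|I_{0,0}(\zeta)-\Phi|\leq2^{d-1}|\nu|\,\Phi\leq\frac\Phi2 .
\label{bounds}
\end{equation}

After integration by parts, each $\nabla'$ either differentiates a coefficient or produces a factor $\zeta$. The right side of Eq.~\ref{isolate} gives three kinds of terms, which we estimate with Eqs.~\ref{orders} and \ref{bounds}.

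$\bullet$ The term with two factors $\zeta$ is ${\cal R}(w)[\zeta]$. It contains cubic monomials with coefficients $O(\epsilon^{-2})$ and quadratic monomials with coefficients $O(\epsilon^{-3/2})$. It contributes $O(\epsilon^{-1/2})\Phi$.

$\bullet$ The terms with one factor $\zeta$ have coefficients that vanish at $w=0$. They also contribute $O(\epsilon^{-1/2})\Phi$.

$\bullet$ The terms without $\zeta$ contribute $O(1)\Phi$.

\noindent The left side gives $T(u)[\zeta]I_{0,0}+2(e\cdot T(u)\zeta)I_{0,1}+T(u)[e]I_{0,2}$. With $\kappa\equiv2\,e\cdot T(u)n$, we obtain
\begin{equation}
T(u)[\zeta]\,I_{0,0}(\zeta)+\frac\kappa\epsilon\,I_{0,1}(\zeta)=O(\epsilon^{-1/2})\,\Phi .
\label{balance}
\end{equation}

For $\nu=0$, the first term vanishes by Eq.~\ref{orders}, so the second term is $O(\epsilon^{-1/2})\Phi$. The sets $s\Sigma_0$ increase with $s$, so $\partial_s\chi$ is a positive measure, and $|I_{0,1}(\zeta)|\leq I_{0,1}(n/\epsilon)$. The second term of Eq.~\ref{balance} is thus $O(\epsilon^{-1/2})\Phi$ for $\nu\neq0$ as well. Since $|I_{0,0}(\zeta)|\geq\Phi/2$, it follows that $T(u)[\zeta]=O(\epsilon^{-1/2})$. The real part of $T(u)[\zeta]$ is $-T(u)[\nu]/\epsilon$. Hence $T(u)[\nu]=0$ for small $\nu\perp u$, and for all $\nu\perp u$ by homogeneity.

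\section{Proof of the properties (P1) and (P2) for cones with a curved part}
\label{app_curved}

In this Appendix, we assume $d\geq3$ and condition (c) of Result C. We may also assume that (b) fails, so that some non-zero homogeneous polynomial vanishes on $U$.

\subsection{The equation $f=0$ of the curved part}

Let $f$ be the product of the distinct real irreducible factors of this polynomial that vanish on some non-empty open subset of $U$. The zeros of the other factors are nowhere dense in $U$, so $f$ vanishes on $U$. Condition (c) gives $\deg f\geq3$. No factor of $f$ is linear, because a flat open piece of $\partial\Gamma$ does not consist of edges. The common real zeros of two coprime polynomials have dimension at most $d-2$. So every polynomial that vanishes on $U$ is a multiple of $f$.

In (P2), the cubic bivector $x\wedge v(x)$ is thus equal to $f(x)\,\omega$, where the bivector $\omega$ is constant. Then $x\wedge\omega=0$ for all $x$, so $\omega=0$ because $d\geq3$. This proves (P2).

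The polynomial of Eq.~\ref{quintic} is also a multiple of $f$. On the hyperplane $\nu^\perp$, it reduces to $(k\cdot x)^2\,T(x)[\nu]$. The restriction of $f$ to this hyperplane is non-zero, and we can choose $k$ so that $k\cdot x$ is coprime to it. Therefore
\begin{equation}
T(x)[\nu]=\eta(\nu)f(x)\qquad\text{whenever }\nu\cdot x=0,
\label{eta}
\end{equation}
with a number $\eta(\nu)$ that vanishes if $\deg f>3$. It remains to show that $\eta=0$ when $f$ is an irreducible cubic.

\subsection{The case of a cubic}

By Eq.~\ref{eta}, the function $\eta$ is continuous and homogeneous of degree two. It satisfies
\[
\eta(\nu+\nu')+\eta(\nu-\nu')=2\eta(\nu)+2\eta(\nu')
\]
whenever $\nu$ and $\nu'$ are orthogonal to a common $x$ with $f(x)\neq0$. Since $d\geq3$, any pair can be brought to this position by an arbitrarily small rotation. So the parallelogram identity always holds, and $\eta$ is a quadratic form.

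Shrink $U$ so that $\nabla f\neq0$ on it. Then $U$ is a smooth hypersurface, with inner normal $n(u)=\pm\nabla f(u)\in\Gamma^*$. Take $\nu=n(u)$ in Eq.~\ref{eta} and differentiate along $u$, which is orthogonal to $n(u)$. Eq.~\ref{first} gives
\begin{equation}
\eta(n(u))\,\partial_uf(x)=0\qquad\text{for all }x\perp n(u).
\end{equation}
For a cubic, $2\partial_uf(x)$ is the Hessian of $f$ at $u$ evaluated on $x$. If $\eta(n(u))$ were non-zero on an open subset of $U$, the second fundamental form would vanish there, and this subset would be flat. This is excluded, so $\eta(n(u))=0$ on $U$.

Two different rays that meet $U$ cannot have the same normal direction. Otherwise the segment between them would lie in $\partial\Gamma$, and it would contain points of $U$ that are not edges. By invariance of domain, the rays of the normals $n(u)$ thus fill an open subset of $\partial\Gamma^*$, on which $\eta=0$. At the point $n(u)$, the vector $u$ is normal to $\Gamma^*$.

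Suppose that $\eta\neq0$. If $\eta$ has rank one, this open subset is flat, so all the vectors $u\in U$ are parallel, which is absurd. If $\eta$ has higher rank, we can shrink $U$ so that $\nabla\eta(n(u))\neq0$. Then $u$ is parallel to $\nabla\eta(n(u))$. Since the vectors $u$ span $\R^d$, the matrix of $\eta$ is invertible, and the quadratic form of its inverse vanishes on $U$. This form would be a multiple of the irreducible cubic $f$, which is impossible. Hence $\eta=0$, and (P1) is proved.

\end{document}
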